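\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\numberwithin{equation}{section}

\begin{document}
\title{Topological entropy of dispersing billiards with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study planar billiard flows among convex scatterers that may touch, forming cusps of finite order, and determine exactly when the topological entropy is finite. This happens if and only if every return to the $\delta$-neighborhood of the vertices of the cusps takes time at least $c\ln(1/\delta)$, and if and only if the number of periodic orbits grows at most exponentially. Both alternatives occur. For these tables this answers a question of Burago, Ferleger and Kononenko on the entropy of degenerate billiards.
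\end{abstract}

\tableofcontents

\section{Background and the main results}

A dispersing billiard flow with disjoint scatterers has finite topological entropy. When two scatterers touch, the particle can collide arbitrarily often in unit time, and the usual bounds break down.

The entropy of the collision map was studied by Chernov \cite{Ch} and by Baladi and Demers \cite{BD}. For the flow, Burago, Ferleger and Kononenko \cite{BFK1} proved finiteness for every compact \emph{non-degenerate} semi-dispersing billiard in non-positive curvature, together with an exponential bound on periodic orbits. In the plane, non-degeneracy excludes cusps. In \cite{BFK2} they asked what happens to the entropy without these assumptions. Burago \cite{Bu} later constructed semi-dispersing billiards of infinite entropy, so we claim no priority for the existence of such systems. As far as we know, there has been no criterion that decides which degenerate tables have finite entropy, even in the plane.

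The motion inside a cusp is well understood through work on correlations. Machta \cite{Ma} and Chernov and Markarian \cite{CM07} analyzed cusps with positive curvature, and Zhang \cite{Z} obtained the corresponding adiabatic invariant for cusps at flat points. B\'alint and Melbourne \cite{BM} showed that the flow can still mix rapidly. Cusps are also known to give the Weil--Petersson flow infinite entropy \cite{BMM}. We will see that for billiards the answer depends on where the cusps point.

Consider finitely many compact, strictly convex scatterers with $C^2$ boundaries and disjoint interiors, in the plane or on a flat two-torus. The table $Q$ is a component of their complement, completed in its path metric. Its corner points are cusps, whose tips we call \emph{vertices}. We assume:
\begin{itemize}
\item[\textbf{(h1)}] Straight segments in $Q$ have bounded length.
\item[\textbf{(h2)}] In Cartesian coordinates centered at a vertex $P$, the cusp is given by $x\ge0$, $-f_-(x)\le y\le f_+(x)$, where $f_\pm(0)=f_\pm'(0)=0$ and $C^{-1}x^{\beta-2}\le f''_\pm(x)\le Cx^{\beta-2}$ for some $\beta=\beta_P\ge2$.
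\end{itemize}
Condition (h2) is automatic for positive curvature, and it also allows flat points. The line $y=0$ is the \emph{axis} of the cusp.

The particle moves at unit speed and goes straight at a grazing collision. It can reach a vertex only along the axis, and then we reverse its velocity. This gives a continuous flow on a compact space $X$; see Section \ref{corner}. Let $\htop$ be its topological entropy. A trajectory or segment is \emph{regular} if it has no grazing collision and meets no vertex. A collision is \emph{normal} if the velocity is perpendicular to the wall.

Let $\Pi(T)$ be the number of regular periodic orbits of length at most $T$. For small $\delta$, let $R(\delta)$ be the infimum of the lengths of trajectory segments that leave the $\delta$-neighborhood of the set of vertices and then return to it.

\begin{theorem}\label{main}
Under \textbf{(h1)}--\textbf{(h2)} the following are equivalent:\\
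(1) $\htop<\infty$;\\
(2) $\limsup_{T\to\infty}T^{-1}\ln\Pi(T)<\infty$;\\
(3) the return time satisfies
\begin{equation}\label{D}
\liminf_{\delta\to0}\frac{R(\delta)}{\ln(1/\delta)}>0 .
\end{equation}
If (\ref{D}) fails, there are compact invariant sets of regular trajectories with arbitrarily large entropy.
\end{theorem}

By the last sentence, infinite entropy does not come from our conventions at the singularities. The criterion can often be read off the \emph{axial trajectories}, which are those issuing from the vertices.

\begin{theorem}\label{axial}
(1) If some axial trajectory has a normal collision or reaches a vertex, then $\htop=\infty$.\\
(2) Suppose that all axial trajectories, after leaving their cusps, stay at a positive distance from the vertices and, in phase space, from the grazing vectors. Then $\htop<\infty$.
\end{theorem}

Part (1) applies to the table between three mutually tangent equal discs. Section \ref{examples} gives a table with four cusps to which part (2) applies. We do not treat tables that also have corners of positive angle, and we do not decide which alternative is typical.

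\medskip
\noindent Convention. Positive constants $c,C$ depend on the table only and may change between occurrences. We write $u\sim v$ for $c\le u/v\le C$. In estimates involving several cusps, $\beta$ is the largest $\beta_P$.

\section{General scheme}

Fix $\ell\in(0,1)$ so small that the regions $D_P=\{0\le x\le3\ell,\ -f_-\le y\le f_+\}$ are disjoint subsets of $Q$ on which $f'_\pm\le1/100$. In the coordinates of a cusp, the line $y=b+\vartheta x$ has \emph{offset} $b$, \emph{slope} $\vartheta$ and \emph{size} $\max\{|b+\ell\vartheta|,|\vartheta|\}$. Fix $\eta_0$ such that lines of size at most $3\eta_0$ miss both scatterers of the cusp in the half-plane $x\ge\ell/100$.

The segment $\{x=\ell,\ |y|\le2\eta_0\}$ is the \emph{gate} of the cusp. For $\eta\le\eta_0$, let $U^+(\eta)$ be the set of unit vectors based at a gate that point out of the cusp along a line of size less than $\eta$. Let $U^-(\eta)$ consist of the opposite vectors. All these lines have offsets in $[-2\eta,2\eta]$.

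A \emph{wall} is a maximal smooth boundary arc of the universal cover of $Q$. The \emph{itinerary} of a regular segment is the sequence of walls hit by a lift, up to deck transformations. If the segment starts or ends at a gate, we record that gate too. By (h1), a single flight has finitely many possible itineraries, and every itinerary has boundedly many extensions by one letter.

\begin{defn}
An \emph{$\eta$-bridge} from a cusp $P$ to a cusp $P'$, possibly the same, consists of closed intervals $A,B$ and a continuous family of regular segments with a common itinerary, indexed by $(b,b')\in A\times B$. The segment $(b,b')$ starts in $U^+(\eta)$ at $P$ with offset $b$, and ends in $U^-(\eta)$ at $P'$ with offset $b'$.
\end{defn}

The proof uses one observation twice: an itinerary can branch in many ways at a cusp only if some trajectory following it has a normal collision, and hence retraces its path.

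\medskip
\noindent\textbf{(E1)} If (\ref{D}) holds, a deep visit to a cusp cannot soon be followed by such a branching. This bounds the number of itineraries.

\medskip
\noindent\textbf{(E2)} If (\ref{D}) fails, we take an almost fastest return. There is little branching before it, which lets us enlarge it to a bridge with $|A|,|B|\ge\eta^{1+a}$ and length $o(\ln(1/\eta))$. The cusps at its ends then produce a horseshoe with at least $\eta^{-2a}$ branches.

\medskip
Sections \ref{beams} and \ref{corner} describe families of trajectories and the motion in a cusp. Step (E1) is carried out in Section \ref{counting}, and bridges are built in Section \ref{bridges}. The theorems are proved in Section \ref{proofs}, and Section \ref{examples} contains examples.

\section{Dispersing beams}\label{beams}

We recall the standard description of wave fronts \cite{CM06}. Let $q_\lambda(t)$ be a $C^1$ family of regular segments with a common itinerary. The component of $\partial_\lambda q_\lambda(t)$ along the velocity does not depend on $t$. The normal component $J(t)$, with its orientation switched at each reflection, is continuous and piecewise linear. The direction of motion turns with $\lambda$ at rate $|J'|$. At a collision with arclength coordinate $r$, curvature $\kappa$ and angle $\varphi$ to the normal,
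\begin{equation}\label{jacobi}
|J|=\cos\varphi\,|\partial_\lambda r|,\qquad J'_+-J'_-=\frac{2\kappa}{\cos\varphi}\,J .
\end{equation}
Thus $|J|$ is convex, and the jump of $J'$ is twice the rate at which the normal turns. By the first variation formula, the length of the segment changes by at most the total displacement of its ends.

A \emph{beam} is a $C^1$ family of rays with $J\ge0$, $J'\ge0$ and $(J,J')\ne(0,0)$ initially. An example is a \emph{fan}, whose lines pass through one point. Along a beam, $J$ and $J'$ do not decrease in time.

\begin{lemma}\label{sandwich}
Let a beam start on a wall, or be a fan of opening less than $\pi$ starting at a point or at a gate. Suppose that its two extreme rays are regular and have the same itinerary up to a wall, or up to a gate crossed in the same direction. Then all its rays are regular and have that itinerary.
\end{lemma}

\begin{lemma}\label{connect}
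(1) Two regular segments that run from a collision to a collision with the same itinerary are joined by a $C^1$ family of regular segments with this itinerary. Along the family each collision point moves monotonically. Each flight turns monotonically, and either rotates about a point or moves to one side.\\
(2) A regular trajectory is determined, up to a time shift, by its two-sided itinerary.
\end{lemma}

The proofs are elementary and are given in the Appendix.

\section{The corner series}\label{corner}

A \emph{corner series} is the sequence of collisions during one visit to a region $D_P$. Its \emph{depth} is the minimal distance to $P$ during the visit. The collisions alternate between the two walls. Only the first and the last can be grazing, since a flight cannot join a convex scatterer to itself. A collision that is not normal is \emph{inward} or \emph{outward} according to the tangential component of the velocity.

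\begin{lemma}\label{depth}
(1) As long as a trajectory $q$ meets only the two walls ending at $P$, the function $|q(t)-P|^2-t^2$ is convex. In particular, such a segment lying within distance $r$ of $P$ has length at most $2r$.\\
(2) A corner series of small depth $\delta$ has all its collisions in $x\le C\delta^{1/\beta}$. It enters and leaves along lines of size at most $C\delta^{1/\beta}$.\\
(3) A series entering along a line of small size $\eta$ has depth at most $C\eta^{1/\beta}$.
\end{lemma}

\begin{proof}
At a collision write $q-P=g\mathbf t+h\mathbf n$, where $\mathbf n$ is the inner normal and $\mathbf t$ is the tangent pointing away from $P$. Convexity of the scatterer gives $h\ge0$. So reflections do not decrease $\langle q-P,\dot q\rangle$, which proves (1).

In $D_P$ we have $g\sim x$ and $h\sim xf'-f\sim x^\beta$. Let $u\mathbf t\mp w\mathbf n$, with $w\ge0$, be the velocities before and after the collision. If $u<0$, the distance from $P$ to the line of motion changes from $\big|gw-h|u|\big|$ to $gw+h|u|$. Thus it does not decrease, and it becomes at least $cx^\beta$. If $u\ge0$, then $\langle q-P,\dot q\rangle>0$ after the collision, and $|q-P|$ increases for the rest of the visit.

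Hence $\delta\ge cx_1^\beta$, where $x_1$ is the abscissa of the first collision. The same holds for the last collision by time reversal, and (1) controls the others. The entering line lies in $Q$ at $x_1$ and at $2x_1$, so its size is at most $Cx_1^{\beta-1}\le Cx_1$. This proves (2). In (3), the first collision satisfies $f_\pm(x_1)\le C\eta$.
\end{proof}

Away from the vertices, collisions do not accumulate and the motion is continuous in the initial data, also at grazing collisions. Lemma \ref{depth} extends both facts to the cusps. Indeed, a visit that is not along the axis has positive depth. A trajectory entering near the axis turns around near $P$ in a short time and leaves near the axis.

Let $X$ be the set of all trajectories, with the metric $\max_{0\le t\le1}\dist(q(t),q'(t))$. By strict convexity and Lemma \ref{depth}(1), in each unit of time a trajectory gets a definite distance away from $\partial Q$. It follows that $X$ is compact and the flow is continuous. Regular trajectories have full Liouville measure and are dense.

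Fix $\delta_1<\ell/100$ such that series of depth at most $2\delta_1$ have all their collisions in $x<\ell/100$, and enter and leave along lines of size less than $\eta_0$.

\subsection{Blocks and the turning point}

Divide the flights of a regular trajectory into \emph{blocks}. A maximal string of consecutive flights between the two walls ending at one vertex is a block. Every other flight is a block by itself. Blocks have bounded length, by (h1) and Lemma \ref{depth}(1). Two consecutive blocks have total length at least $c$, since very short flights occur only near the vertices.

A flight at distance at least $\delta$ from the vertices has length at least $c\delta^\beta$. Therefore, for large $N$,
\begin{equation}\label{deep}
\text{a block of $N$ flights comes within $CN^{-1/\beta}$ of a vertex.}
\end{equation}
Fix $N_0$ such that this distance is less than $\delta_1$ for $N\ge N_0$, and call such blocks \emph{long}. The collisions of a long block form exactly one corner series.

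In a corner series, let $x_n$ be the abscissa of the $n$th collision and let $\psi_n=\arctan f'_\pm(x_n)$. Let $\theta_n$ be the angle of the next flight, measured from the inward direction of the axis towards the opposite wall. Then
\begin{equation}\label{rec}
\theta_{n+1}=\theta_n+2\psi_{n+1},\qquad
x_n-x_{n+1}=\big(f_\pm(x_n)+f_\mp(x_{n+1})\big)\cot\theta_n .
\end{equation}
Collision $n+1$ is inward exactly when $\theta_n+\psi_{n+1}<\pi/2$. Part (2) of the next lemma is a form of \cite[Lemma 3.1]{CM07}.

\begin{lemma}\label{compare}
(1) Let two flights start on the same wall with $x\le x'$ and $\theta\le\theta'$. If the primed flight ends on the opposite wall in $D_P$, so does the other. After the reflection the same inequalities hold, and $\theta'-\theta$ has not decreased.\\
(2) In a long block with collisions $q_0,\dots,q_N$, the collision $q_k$ is inward for $k<N/2$ and outward for $k>N/2$.
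\end{lemma}

\begin{proof}
The primed flight cuts off a region containing $P$. The other flight starts in this region and does not cross the primed line, so it ends on the opposite wall, no farther from $P$. Now (1) follows from (\ref{rec}), since $f_\pm'$ increase.

If $q_k$ is not inward, apply (1) to the reversed past and the future of $q_k$, with the future primed. The past has at least as many flights in the block, so $k\ge N-k$. Time reversal gives the other half of (2).
\end{proof}

\subsection{Beams returning from a cusp}

The quantity $x_n^\beta\sin\theta_n$ is an adiabatic invariant of the corner series; see \cite{Ma,CM07} for $\beta=2$ and \cite{Z} for $\beta>2$. A crude one-sided version is enough here. For $\theta_n\le\pi/4$, (\ref{rec}) gives $\theta_{n+1}-\theta_n\le Cx_n^{\beta-1}$ and $x_n-x_{n+1}\ge cx_n^\beta/\theta_n$. So, for a constant $K$,
$$\ln\frac{\theta_{n+1}}{\theta_n}\le K\,\frac{x_n-x_{n+1}}{x_n}\le K\ln\frac{x_n}{x_{n+1}} .$$
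If $\theta_1\le\pi/4$, then the first $n$ with $\theta_n>\pi/4$ therefore satisfies
\begin{equation}\label{adiab}
x_n\le Cx_1\theta_1^{1/K}.
\end{equation}

Given $\eta$ and an interval $A$, let $\cL(A)$ be the set of lines with offset in $A$ and slope in $[-\eta,\eta]$.

\begin{proposition}\label{returns}
There is $a>0$ such that the following holds at each cusp for all small $\eta$. Every closed interval of length at least $\eta^{1+a}$ in $[-2\eta,2\eta]$ contains a closed interval $A$ with these properties.\\
(1) A corner series that enters and leaves along lines of $\cL(A)$ is regular.\\
(2) There is a finite set $K_A$ of at least $\eta^{-a}$ integers such that every incoming beam in $\cL(A)$ whose offsets cover $A$ contains, for each $k\in K_A$, a subbeam that makes $2k-1$ collisions and leaves in $\cL(A)$ with slopes covering $[-\eta,\eta]$.
\end{proposition}

\begin{proof}
Take $a<\min\{1/\beta,1/(4K)\}$ for all cusps. Choose $A$ of length $L=\eta^{1+a}/4$ at distance $b_0\ge L$ from $0$. We may assume that its points are negative. Put $s=b_0^{1/\beta}$ and $\sigma=b_0/s$. Since $b_0\le2\eta$,
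\begin{equation}\label{scales}
\eta s=o(L),\qquad \eta=o(\sigma),\qquad \sigma\le C\eta^{1/2}.
\end{equation}

A line of $\cL(A)$ meets the lower wall where $f_-(x_1)=|b|-\vartheta x_1$. By (\ref{scales}), we have $x_1\sim s$ and $\psi_1\sim\sigma$. The line does not meet the upper wall earlier, since $f_+(x)/x\ge c\sigma>\eta$ for $x\ge x_1$. So the first collision is not grazing, and (1) follows by time reversal. Moreover, $\theta_1=2\psi_1+O(\eta)$. Since $f_-''/f_-'\sim1/s$ at these points, any two lines of $\cL(A)$ satisfy
\begin{equation}\label{first}
c\,|b-b'|-C\eta s\le s\,|\psi_1-\psi_1'|\le C|b-b'|+C\eta s .
\end{equation}

\emph{The number of inward collisions.} Take any two lines of $\cL(A)$ whose offsets are the ends of the middle third of $A$, with $|b|<|b'|$. Let $\nu,\nu'$ be their numbers of inward collisions. By (\ref{scales}) and (\ref{first}), we have $x_1<x_1'$ and $\theta_1'-\theta_1\ge\omega:=cL/s$. Lemma \ref{compare}(1) gives
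$$\nu\ge\nu',\qquad x_{\nu'}\le x'_{\nu'},\qquad \theta_{\nu'-1}\le\theta'_{\nu'-1}-\omega<\pi/2-\omega .$$

The abscissas decrease up to the last inward collision, and $\theta'_{\nu'}>\pi/4$. So (\ref{adiab}) yields $x'_{\nu'}\le s_*:=Cs\sigma^{1/K}$. For $x\le s_*$, both walls have inclination at most $\psi_*:=C\sigma^{1+1/K}$. Thus $\psi_n\le\psi_*$ for $\nu'\le n\le\nu$.

We also have $\theta_\nu\ge\pi/2-\psi_*$. Otherwise $x_{\nu+1}\le s_*$, and collision $\nu+1$ would be inward. Summing (\ref{rec}), we obtain $2\psi_*(\nu-\nu'+1)\ge\omega-\psi_*$, where
$$\frac{\omega}{\psi_*}\ge c\,\frac{L}{b_0}\,\sigma^{-1/K}\ge c\,\eta^{a-1/(2K)} .$$
Let $K_A=\{k:\max\nu'<k\le\min\nu\}$, the extrema being taken over all slopes. For small $\eta$ this set has at least $\eta^{-a}$ elements.

\emph{The subbeams.} Along the given beam, the number of inward collisions is locally constant except at rays with a normal collision, where it changes by at most one. So for each $k\in K_A$ there is a ray, with offset in the middle third of $A$, whose $k$th collision is normal. It makes $2k-1$ collisions and leaves along its own line.

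Let $I$ be the maximal parameter interval around this ray on which the exit line is in $\cL(A)$. By (1), these rays are regular and make $2k-1$ collisions. By (\ref{jacobi}), the exit slope is strictly monotone on a neighborhood of $I$. The exit direction varies by at most $2\eta$ on $I$. Hence, again by (\ref{jacobi}), the inclinations of the wall at the first and last collisions vary by at most $\eta$.

By (\ref{first}), the entry and exit offsets vary by $O(\eta s)=o(L)$ on $I$. They therefore stay in the interior of $A$. So at each end of $I$ it is the exit slope that leaves $[-\eta,\eta]$. By monotonicity it covers this interval.
\end{proof}

\section{Counting itineraries}\label{counting}

\begin{lemma}\label{normal}
Suppose that two regular trajectories have the same itinerary from some collision through the first flight of a block. Suppose that this block has $N$ and $N'$ flights respectively, with $N_0\le N\le N'-3$. End both segments at the collision $q_k$ of the block, where $k=\lfloor N/2\rfloor+1$. Then the family of Lemma \ref{connect} contains a segment whose last collision is normal.
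\end{lemma}

\begin{proof}
Since $N/2<k<N'/2$, the last collision is outward for one segment and inward for the other, by Lemma \ref{compare}(2). Apply the intermediate value theorem.
\end{proof}

An itinerary is determined by its first flight, the numbers of flights in its blocks, and the wall that follows each block. Only the numbers of flights have an unbounded range.

\begin{proposition}\label{upper}
Assume (\ref{D}). Then strings of $n$ consecutive blocks, each with at most $M$ flights, have at most $Me^{Cn}$ itineraries.
\end{proposition}

\begin{proof}
Let $N_j$ be the number of flights in block $j$. Call $j$ \emph{free} if the itinerary through the first flight of block $j$ is compatible with two values of $N_j$ that are at least $N_0$ and differ by at least $3$. If $j$ is not free, the preceding itinerary leaves at most $N_0+3$ choices for $N_j$.

Let $j$ be free and $i<j$. By Lemma \ref{normal}, some segment follows the itinerary and ends with a normal collision in block $j$. It then retraces its path. So it runs through block $i$ twice within time $C(j-i)$, and meets a third wall in between. By (\ref{deep}) and (\ref{D}),
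$$\ln N_i\le C(j-i).$$

There are at most $2^n$ choices for the set of free indices $j_1<\dots<j_r$. Given this set, $N_{j_p}\le e^{C(j_{p+1}-j_p)}$ for $p<r$, and $N_{j_r}\le M$. Multiplying the numbers of choices proves the claim.
\end{proof}

The next count does not require (\ref{D}). Let $\tau(\eta)$ be the infimum of the times at which a trajectory starting in $U^+(\eta)$ either has a normal collision or lies in $U^-(\eta)$.

\begin{lemma}\label{few}
Let $\eta$ be small and $0<t\le\tau(\eta)-\ell/4$. The regular segments of length $t$ that start in $U^+(\eta)$ and end farther than $\delta_1/2$ from the vertices have at most $e^{C(t+1)}$ itineraries.
\end{lemma}

\begin{proof}
A small perturbation affects at most the last letter, so we may assume that the whole trajectories are regular. Add to each itinerary the last collision before time $0$. There are at most $C(t+1)$ blocks. The block in progress at time $t$ has boundedly many flights, by (\ref{deep}) and Lemma \ref{depth}(2). It therefore suffices to exclude the situation of Lemma \ref{normal} for two blocks completed by time $t$.

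Suppose that it occurs, and consider the connecting family. Its first flights end outside the initial cusp, so they cross $x=\ell$. Their slopes and their heights there vary monotonically. Hence they all pass through $U^+(\eta)$.

The last collision point moves monotonically in $x<\ell/100$. So, for each member of the family, the time from the gate to the last collision is at most $t+2\eta+\ell/50<\tau(\eta)$. One of these collisions is normal, which contradicts the definition of $\tau$.
\end{proof}

\section{Construction of bridges}\label{bridges}

\begin{proposition}\label{bridge}
Suppose that (\ref{D}) fails. For every small $\eps>0$ there are arbitrarily small $\eta$ and $\eta$-bridges with $|A|,|B|\ge\eta^{1+a}$ whose segments have length at most $C\eps\ln(1/\eta)$.
\end{proposition}

\begin{proof}
\emph{Step 1. The reference trajectory.} By Lemma \ref{depth}, a return to the $\delta$-neighborhood passes through $U^+(C\delta^{1/\beta})$ and then through $U^-(C\delta^{1/\beta})$. Thus $\liminf_{\eta\to0}\tau(\eta)/\ln(1/\eta)=0$, and the sequence $\tau(2^{-j})-\eps j$ is unbounded below. Choose a large $j$ at which it is negative and smaller than the preceding term. Put $\eta=2^{1-j}$.

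Then some trajectory $z$ starts in $U^+(\eta/2)$ and, at a time
\begin{equation}\label{T}
T<\min\{\tau(\eta)+\eps,\ \eps j\},
\end{equation}
either lies in $U^-(\eta/2)$ or has a normal collision. Put $S=T$ in the first case and $S=2T$ in the second. In both cases $z$ lies in $U^-(\eta/2)$ at time $S$. We assume that $\eps<\ell/8$.

Let $d(q,q')$ be the maximum of $\dist(q(t),q'(t))$ over $[-\ell/4,S+\ell/4]$. Let $\cT$ be the path component of $z$ in $\{q\in X:d(q,z)\le\rho\}$, where $\rho=c\eta$. We take $c$ small. Then, whenever $z$ crosses a gate during $[0,S]$ along a line of size less than $\eta_0$, each $q\in\cT$ crosses it within time $C\rho$, with height and slope within $\eta/4$ of those of $z$. In particular, $q$ runs from $U^+(\eta)$ to $U^-(\eta)$. Regularity and itineraries refer below to the part between these two crossings.

\emph{Step 2. The regular members of $\cT$ have at most $M=e^{C(T+1)}$ itineraries.} In the first case all collisions precede $T-\ell/2$, and Lemma \ref{few} applies by (\ref{T}).

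In the second case we apply Lemma \ref{few} from both ends with $t=T-\ell/2$. We must check that $z(T\pm\ell/2)$ is at distance at least $\delta_1$ from the vertices, and that the remaining middle part has boundedly many itineraries.

Suppose first that $z(T)$ is at distance at least $\delta_1$ from the vertices. Since $z(T+t)=z(T-t)$, Lemma \ref{depth}(1) gives the same bound on $[T-\ell,T+\ell]$. So the middle part has boundedly many collisions.

Otherwise the middle part contains exactly one corner series, of depth less than $2\delta_1$, and its ends are at distance about $\ell/2$ from the vertex. The trajectory $z$ enters that gate before time $T-\ell/2<\tau(\eta)$. Hence its entry line, which is also its exit line, has size at least $\eta$. All the entry lines in $\cT$ then have size at least $3\eta/4$, and their slopes differ by at most $\eta/2$.

A line tangent to a wall in $x<\ell$ has size $|\vartheta|$. Its slope is positive for the upper wall and negative for the lower wall. So the entry lines in $\cT$ can be tangent to only one of the two walls, and the same is true of the exit lines. Along a path in $\cT$, collisions are gained or lost only through these tangencies. Since the walls alternate, the net change at each end is at most one. This gives boundedly many middle itineraries.

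\emph{Step 3. Moving one end.} We claim the following for each $q\in\cT$ with $d(q,z)\le\rho/2$. There are an itinerary $w$ and an interval of length $\rho/(3M)$, each point of which is the final offset of a regular $q'\in\cT$ with itinerary $w$, with the same initial offset as $q$, and with $d(q',q)\le\rho/2$.

Extend the initial flight of $q$ backwards to the line $x=0$. Rotate this straight motion by an angle $\lambda$ about the point so obtained, and let $q_\lambda$ be the resulting trajectory. Increase $\lambda$ from $0$ until $d(q_\lambda,q)$ first equals $\rho/2$. This path lies in $\cT$.

Only countably many $q_\lambda$ are not regular. Indeed, since $J>0$, the rays that follow a given itinerary and then graze a given wall, or hit a given vertex, are isolated. By Lemma \ref{sandwich}, the regular rays with a given itinerary form an interval. So the parameter range is covered by the closures of at most $M$ such intervals.

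The variation of this fan has no component along the velocity. By the triangle inequality, one of the intervals satisfies $\int J_\lambda(t)\,d\lambda\ge\rho/(2M)$ for some $t\le S+\ell/4$. Now $J$ does not decrease in time, including on the extension of the final flight to the line $x=0$ of the last cusp. So on this interval the final offset varies by at least $\rho/(2M)$. This proves the claim. By time reversal it also holds with the two ends exchanged.

\emph{Step 4. Moving both ends.} Apply the claim to $z$, obtaining an interval $I$ of final offsets. For each $b'\in I$, apply the reversed claim to the corresponding trajectory. This gives an itinerary and an interval of initial offsets. The latter contains a cell of the grid of mesh $\rho/(7M)$. Label $b'$ by that itinerary and cell.

All offsets lie in $[-2\eta,2\eta]$, so there are at most $CM^2$ labels. Hence two points $b_1'<b_2'$ of $I$ with $b_2'-b_1'\ge c\eta M^{-3}$ have the same label $(w,A)$. Put $B=[b_1',b_2']$.

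For each $b\in A$, two regular segments with initial offset $b$ and itinerary $w$ end at the offsets $b_1'$ and $b_2'$. By Lemma \ref{sandwich}, the whole fan between them is regular with itinerary $w$. Its heights and slopes at both gates are monotone, so it runs from $U^+(\eta)$ to $U^-(\eta)$. Its final offset has nonzero derivative and covers $B$. By the implicit function theorem, these segments depend continuously on $(b,b')$. They form a bridge, and have length at most $S+1$.

By (\ref{T}), $S\le C\eps\ln(1/\eta)$ and $M\le C\eta^{-C\eps}$. Thus $|A|,|B|\ge c\eta M^{-3}\ge\eta^{1+a}$ for small $\eps$ and large $j$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\subsection{Finite entropy}

Assume (\ref{D}), so that $R(\delta)\ge c_0\ln(1/\delta)$ for small $\delta$. For large $T$, a regular periodic orbit of length at most $T$ has at most $CT$ blocks. By (\ref{deep}), each has at most $e^{CT}$ flights. Proposition \ref{upper} and Lemma \ref{connect}(2) give $\Pi(T)\le e^{CT}$.

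For the entropy we use Katok's formula \cite{Ka}. For an ergodic measure $\mu$ of a homeomorphism of a compact metric space,
$$h_\mu=\lim_{\eps\to0}\limsup_{T\to\infty}T^{-1}\ln N_\mu(T,\eps),$$
where $N_\mu(T,\eps)$ is the least number of $(T,\eps)$-Bowen balls that cover a set of measure at least $1/2$. We apply it to the time-one map.

Put $\delta=e^{-10T/c_0}$, and let $C_0-2$ bound the length of a block. Let $X_T$ consist of the trajectories that avoid the $\delta$-neighborhood of the vertices during $[-C_0,T+C_0]$. On any trajectory, visits to this neighborhood last at most $2\delta$ and are at least $10T$ apart. By the ergodic theorem, $\mu(X_T)\ge1/2$ for large $T$.

By density, it suffices to cover the regular trajectories that avoid the $\delta/2$-neighborhood during this time. For each of them, take the segment formed by the blocks that meet $[-1,T+2]$. By (\ref{deep}) and Proposition \ref{upper}, these segments have at most $e^{CT}$ itineraries.

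We pass from itineraries to Bowen balls by convexity, as in \cite{BFK1}. Divide the segments with one itinerary into $C\eps^{-3}$ classes, so that within a class the initial points, the final points and the initial times differ by at most $\eps$. Join two members of a class by Lemma \ref{connect}, interpolating the initial time linearly. The tangential variation is constant in $t$ and $|J|$ is convex, so both are bounded by the variations at the ends. Integrating over the family shows that the two trajectories are $C\eps$-close on $[0,T+1]$.

Thus $N_\mu(T,C\eps)\le C\eps^{-3}e^{CT}$, and $h_\mu\le C$ for every ergodic $\mu$. The variational principle gives $\htop<\infty$.

\subsection{Infinite entropy}

Suppose that (\ref{D}) fails. Take a bridge from Proposition \ref{bridge}, and shrink $A$ and $B$ to the intervals given by Proposition \ref{returns}. Call an outgoing beam in $\cL(A)$ at $P$, or in $\cL(B)$ at $P'$, \emph{full} if its slopes cover $[-\eta,\eta]$.

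The initial lines of the bridge fill a region of $\cL(A)$ between two continuous graphs over $A$, which correspond to the ends of $B$. A full beam at $P$ has a subbeam that crosses this region from one graph to the other. It follows the bridge and arrives in $\cL(B)$ with offsets covering $B$. By Proposition \ref{returns}, for every $k'\in K_B$ a further subbeam makes $2k'-1$ collisions at $P'$ and leaves as a full beam. The same argument for the reversed bridge gives a full beam at $P$ for every $k\in K_A$.

We call this excursion a round trip with symbol $(k',k)$. There are $m\ge\eta^{-2a}$ symbols, and for small $\eta$ each round trip takes time at most $L=C\eps\ln(1/\eta)$.

Let $\Lambda$ be the set of trajectories that consist of a two-sided sequence of round trips. It is compact and invariant, and it consists of regular trajectories by Proposition \ref{returns}(1). Nested subbeams realize every one-sided sequence of symbols. By compactness, $\Lambda$ realizes every two-sided sequence.

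By compactness and regularity, two trajectories of $\Lambda$ that start a round trip at time $0$ and stay sufficiently close during $[0,nL]$ have the same first $n$ symbols. The required closeness does not depend on $n$. Hence the entropy of $\Lambda$ is at least
$$\frac{\ln m}{L}\ge\frac{c}{\eps}.$$

By Lemma \ref{connect}(2), a periodic sequence of symbols gives a periodic orbit. An orbit of length at most $nL$ crosses the gates at most $CnL$ times, so $\Pi(nL)\ge m^n/(CnL)$. Since $\eps$ is arbitrary, statements (1) and (2) of Theorem \ref{main} both fail. This proves Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{axial}}

In case (1), the axial trajectory arrives at a vertex, after retracing its path if it has a normal collision. So $R(\delta)$ is bounded and (\ref{D}) fails.

In case (2), the collision map has a bounded derivative, and the free paths are bounded below, on a uniform neighborhood of the axial trajectories. A trajectory starting in $U^+(\eta)$ therefore follows an axial one, and stays away from the vertices, for time at least $c\ln(1/\eta)$. Lemma \ref{depth}(2) now gives (\ref{D}).\qed

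\section{Examples of tables with cusps}\label{examples}

The first model is the table between three mutually tangent discs, two of which are equal. The common tangent of the equal discs passes through the center of the third, so $\htop=\infty$. In the table between four discs of radius $1/2$ centered at the corners of the unit square, each axis joins two vertices, and again $\htop=\infty$.

The latter table appears in the system of two hard balls of diameter $1/2$ on $\mathbb R^d/\mathbb Z^d$, when their relative position moves in a coordinate two-plane. So this system has infinite topological entropy for every $d\ge2$.

The second model has finite entropy. Take four discs of large radius $r$, tangent from outside to the sides of $[-1,1]^2$ at their midpoints. They overlap and bound a curvilinear square. Let $O$ be its corner near $(1,-1)$.

Keep only the top and bottom discs, and shoot upwards from $O$ with horizontal velocity $-u$. While $x>0$, each collision increases the horizontal velocity by an amount $\sim x/r$. For $u=0$ the particle turns to the right before reaching $x=0$. For $u=1/2$ it crosses $x=0$. These are disjoint open conditions, so some $u\in(0,1/2)$ satisfies neither. For this $u$ the increments are summable, and the trajectory converges to the orbit of period two on $x=0$.

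Moreover, $u\ge cr^{-1/2}$. Indeed, if $u$ is small, there are at least $c/u$ collisions with $x>1/2$, and their increments sum to at most $u$. The right wall deviates from the vertical by $O(1/r)$. So the trajectory enters the curvilinear square and never meets the other two discs. Rotations by $\pi/2$ give such a trajectory at every corner.

Cut each disc along the initial lines of the trajectories at its two corners, and keep the part containing its wall. Two adjacent truncated discs share a segment behind their common corner. Choose a point of this segment close to the corner. Now replace each truncated disc by a smaller $C^\infty$ oval of positive curvature that passes through its two chosen points and retains the wall outside small neighborhoods of the corners.

The four ovals bound a table with four cusps. Its axial trajectories are those constructed above, so Theorem \ref{axial}(2) gives $\htop<\infty$.

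\section{Appendix: Proofs of Lemmas \ref{sandwich} and \ref{connect}}

\begin{proof}[Proof of Lemma \ref{sandwich}]
By induction it suffices to treat one flight. Work in the plane, lifting from the torus if necessary. The source and the target lie on convex sets that are separated by a line. We take this line horizontal, with the source below. The extreme rays then point upwards. Together with the arcs joining their ends along the source and the target, they form a loop that is contractible in the table. Its winding number about any interior point of a scatterer is zero.

Suppose that the source is a wall. Its arc cannot pass through the lowest point of its scatterer, since the winding numbers just above and just below that point are both zero. Likewise, a target arc on a wall avoids the highest point of its scatterer. So the normal angle on the source has a continuous branch in $(-\pi/2,3\pi/2)$, and the direction of the rays has a branch in $(-\pi,2\pi)$. The extreme directions must then lie in $(0,\pi)$, and by monotonicity so do all the others. For a fan of opening less than $\pi$ this conclusion is immediate.

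The rays diverge and all point upwards, so they do not cross. The loop is thus a Jordan curve, and the region it bounds contains no point of a scatterer. Each intermediate ray enters this region and can leave it only through the target arc. It is not tangent there, since it would then stay in the region and never meet the convex target again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{connect}]
Let $\Psi_k$ be the angle of the normal at collision $k$, measured continuously along the wall. Let $\Theta_k$ be the direction of the following flight. The preceding proof shows that corresponding flights have directions differing by less than $\pi$, whether we compare them along the source or along the target. Put
$$d_k=(-1)^k(\Psi_k'-\Psi_k),\qquad e_k=(-1)^k(\Theta_k'-\Theta_k).$$
The law of reflection gives $e_k-e_{k-1}=2d_k$.

(1) If some $d_k$ vanishes or $d_kd_{k+1}<0$, two corresponding flights have a common point. Rotate one into the other about this point. This gives a fan in each direction of time, and Lemma \ref{sandwich} applies to both.

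Otherwise we may assume that $d_k>0$ for $0\le k\le n$, so that $e_k$ increases. Choose $k$ with $e_{k-1}\le0\le e_k$, omitting the first inequality if $k=0$ and the second if $k=n$. At collision $k$, interpolate the normal angle and the direction linearly, and parametrize by arclength. The reflection angle stays in $(-\pi/2,\pi/2)$. The outgoing rays form a beam if $k<n$, and the reversed incoming rays form a beam if $k>0$. Lemma \ref{sandwich} applies again. In both cases the monotonicity statements follow from $J,J'\ge0$.

(2) Two distinct trajectories with the same two-sided itinerary bound a beam in at least one direction of time. This is clear if corresponding flights meet. Otherwise take $d_0>0$, and use the future if $e_0\ge0$ and the past if $e_0<0$. Since $J$ does not decrease, the arcs between corresponding collision points eventually have lengths bounded below. By strict convexity, the $d_k$ have one sign and are bounded away from zero in that direction. Then $e_k$ is unbounded, contradicting $|e_k|<\pi$.
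\end{proof}

\end{document}
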